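\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\defn}[1]{\textbf{\emph{#1}}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\wR}{w^{\rightarrow}}
\newcommand{\wL}{w^{\leftarrow}}

\title{Reallocation in Online Metric Matching:\\
Constant Recourse Suffices on the Line, but Not in General}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In online metric matching, clients arrive one at a time and must be matched to
distinct servers, at a cost equal to the distance. If matches are permanent,
no constant competitive ratio is possible, even on the line. This paper
settles whether a constant ratio becomes possible when a constant number of
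clients, amortized, may be reassigned per arrival.

On the line the answer is yes. We give a deterministic $(3+\eps)$-competitive
algorithm that makes $O(\log(1/\eps))$ amortized reassignments per arrival.
Earlier constant-competitive algorithms made $O(\log n)$. In general metrics
the answer is no, even with randomization: either the ratio or the amortized
number of reassignments must be $\Omega(\alpha(n))$, where $\alpha$ is the
inverse Ackermann function.
\end{abstract}

\section{Introduction}

Suppose that you park cars for the restaurants on one long street. Each driver
names a restaurant and would like a space close to it. Early in the evening
this is easy. Later, a driver arrives whose block is full of cars belonging to
people who are dining elsewhere. You can send the newcomer on a long walk, or
you can move some parked cars. Moving cars is work, and each car that you move
needs a space of its own. How many cars must you move to keep the total
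walking distance close to the best possible?

The same question arises when requests are assigned to machines, vehicles or
storage locations, and an assignment can be revised at a price. Insisting on
the optimum is expensive, because one arrival can shift every earlier
assignment. In this paper we show that on a street, a constant factor of slack
in the walking distance brings the work down to a constant number of moves per
car. We also show that on more complicated maps no constant factor does.

\subsection*{Reallocation with Slack}

Our approach has parallels with the work of Bender, Farach-Colton, Fekete, Fineman and
Gilbert on reallocation in scheduling~\cite{BFFFG}. They maintain a schedule
of unit jobs with time windows. A \emph{pecking order}, in which long windows
give way to short ones, limits each cascade of moves to logarithmic length. To
do better they make \emph{reservations}: a window holds more slots than it
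needs at present, so that a later disturbance can be absorbed on the spot.
Reservations consume slack, and the delicate point is to pay for them once,
rather than once per scale.

We borrow this vocabulary for matching. The slack is now the competitive ratio,
and the resource that we reserve is travel along a stretch of the line. The
objects are different, so none of the lemmas of~\cite{BFFFG} applies directly.

\subsection*{Our Problem}

We are given $n$ servers in a metric space. Clients arrive online, and after
each arrival every client must be matched to its own server. The \defn{cost}
of a matching is the sum of the distances between matched pairs. The
\defn{recourse} is the number of times that a client changes servers.
Section~\ref{sec:model} gives formal definitions.

Gupta, Krishnaswamy and Sandeep~\cite{GKS} and Megow and N\"olke~\cite{MN}
showed that a constant competitive ratio is possible on the line with
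$O(\log n)$ amortized recourse. The ratio in~\cite{GKS} is $3$. For general
metrics, \cite{GKS} gives ratio $O(\log n)$ with recourse $O(\log n)$. These
papers leave open the question that we study: can the ratio and the recourse
both be constant?

\subsection*{Results}

We answer this question both for the line and for general metrics.

\begin{theorem}\label{thm:line}
For every $\eps\in(0,1/2]$ there is a deterministic algorithm for online
matching on the line that
\begin{itemize}
\item is $(3+\eps)$-competitive after every arrival, and
\item has amortized recourse $O(\log(1/\eps))$.
\end{itemize}
\end{theorem}

To state the lower bound, let $A_0(x)=2^x$ and $A_{k+1}(x)=A_k^{(x)}(x)$, where
the superscript denotes iteration. Let $\alpha(n)=\min\{k: A_k(k)>n\}$.

\begin{theorem}\label{thm:lower}
Let $C$ and $R$ be positive integers, and let $n\ge A_{6C+3}(36C^2+R)$. No
algorithm, deterministic or randomized, is $C$-competitive with amortized
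recourse $R$ on all metric instances with at most $n$ servers. In particular,
every algorithm for such instances has $\max\{C,R\}=\Omega(\alpha(n))$.
\end{theorem}

The proof of Theorem~\ref{thm:line} has three steps. In
Section~\ref{sec:servers} we decide which servers to use. In
Section~\ref{sec:rematch} we decide which client gets which of these servers,
assuming estimates of the optimal cost and of the number of clients. In
Section~\ref{sec:unknown} we remove that assumption. Section~\ref{sec:lower}
proves Theorem~\ref{thm:lower} and can be read on its own.

The heart of the algorithm is in Section~\ref{sec:rematch}. A client who
travels rightward is never moved again, so its trip serves as a permanent
reservation. When the demand for rightward travel falls, we do not give the
reservation back. We offset it with a leftward trip, and we cancel that trip
if the demand returns. This works because of two facts about our choice of
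servers. First, the peak demands at all points of the line, although they
occur at different times, add up to only a constant times the optimum. Second,
for any fixed $\eps$, the number of clients who are sent a distance $x$ or
more is $O(\OPT/x)$. The first fact pays for the reservations. The second
shows that the logarithmic cascades of the pecking order have constant length
on average.

\subsection*{Related Work}

Without recourse, the optimal deterministic ratio in general metrics is
$2n-1$~\cite{KP,KMV}, and randomization gives $O(\log^2 n)$~\cite{BBGN}. On the
line, Raghvendra~\cite{R18} achieved $O(\log n)$ deterministically, and
Peserico and Scquizzato~\cite{PS} proved a lower bound of
$\Omega(\sqrt{\log n})$. Thus some recourse is necessary in
Theorem~\ref{thm:line}.

The two papers closest to ours each supply an ingredient. From Gupta,
Krishnaswamy and Sandeep~\cite{GKS} we take the idea of treating the two
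directions differently when overlapping trips are cancelled, which is also the
origin of the factor $3$. They choose servers optimally. We instead use a flow
version of Raghvendra's net-cost rule~\cite{R16}, which has a bias against long
augmenting paths. Megow and N\"olke~\cite{MN} also build on that rule, and
save recourse by freezing parts of the matching. They obtain constant recourse
for the special case of alternating instances, which have at most one client
between consecutive servers. Our Lemmas~\ref{lem:price} and~\ref{lem:flow} are
the standard properties of the net-cost rule, proved here for completeness.
What is new is the bound on the number of long trips (Lemma~\ref{lem:long})
and the way it combines with cancellation. The inequality behind it
(Lemma~\ref{lem:peak}) plays the role of the domination argument
in~\cite{GKS}.

For online Steiner tree, a constant ratio with constant recourse is possible in
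every metric~\cite{GGK}. Theorem~\ref{thm:lower} shows that matching behaves
differently. Its proof uses nested time windows, a device familiar from
inverse-Ackermann lower bounds for data structures~\cite{FS}.

Other work studies recourse for unweighted bipartite matching~\cite{BHR}, and
for non-bipartite metric matching in which all points arrive
online~\cite{MSV,BFT}. In our model, by contrast, the servers are known in
advance and the optimal cost never decreases.

\section{Reallocation Model}\label{sec:model}

An instance consists of $n$ servers and a sequence $c_1,c_2,\dots$ of at most
$n$ clients, all located in a metric space. Several may share a location, and
we use the same symbol for a client or server and for its location. After the
$t$th arrival, the algorithm outputs a matching of $c_1,\dots,c_t$ to distinct
servers. Let $\OPT_t$ be the least cost of such a matching. Note that $\OPT_t$
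is nondecreasing in $t$.

The algorithm is \defn{$C$-competitive} if, for every $t$, its $t$th matching
costs at most $C\cdot\OPT_t$. A \defn{reassignment} occurs when a client has
different servers in two consecutive matchings. The algorithm has
\defn{amortized recourse $R$} if, for every $t$, the first $t$ arrivals cause
at most $Rt$ reassignments. For a randomized algorithm, both bounds are
required in expectation on every fixed instance.

\subsection*{Arcs and Flows}

We call a matched pair $(c,s)$ an \defn{arc}. On the line, an arc is
\defn{rightward} if $c<s$ and \defn{leftward} if $s<c$. It \defn{covers} the
points strictly between its ends. The \defn{flow} of a matching at a point $z$
is the number of rightward arcs covering $z$ minus the number of leftward arcs
covering $z$. We ignore the finitely many points where a client or server is
located. Equivalently, the flow is the number of clients to the left of $z$
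minus the number of matched servers to the left of $z$. So it depends only on
which clients and servers are matched.

Write $\norm{f}=\int|f|$, $f^+=\max\{f,0\}$ and $f^-=\max\{-f,0\}$, and write
$|E|$ for the length of a set $E$. If a matching has flow $f$, then matching
the same clients to the same servers in sorted order costs exactly $\norm f$.

We use one classical fact, the one-sided maximal inequality, which follows
from the rising sun lemma of Riesz~\cite{Riesz}.

\begin{lemma}\label{lem:sun}
Let $E\subseteq\mathbb R$ have finite length and let $0<\beta\le1$. The set of
points $z$ for which some $a<z$ satisfies $|E\cap(a,z)|\ge\beta(z-a)$ has
length at most $|E|/\beta$.
\end{lemma}

\section{Choosing Servers on the Line}\label{sec:servers}

Fix $\eps\in(0,1/2]$ and let $\theta=1+\eps$. This section selects one new
server $s_t$ for each arrival $c_t$. A server is \defn{free} until it is
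selected. The final algorithm always matches $c_1,\dots,c_t$ to
$s_1,\dots,s_t$ in some order. We call $(c_t,s_t)$ the $t$th \defn{base arc}
and write $\lambda_t$ for its length. Let $f_t$ be the flow of the first $t$
base arcs, with $f_0=0$.

\subsection*{Tolls and Prices}

Given the current flow $f$, travel at a point $z$ incurs the following toll per
unit length, depending on its direction:
\[
\wR(z)=\begin{cases}\theta& f(z)\ge0,\\-1& f(z)<0,\end{cases}
\qquad\qquad
\wL(z)=\begin{cases}\theta& f(z)\le0,\\-1& f(z)>0.\end{cases}
\]
Thus creating flow costs $\theta$, and cancelling flow earns $1$. Let $T(z,z')$
be the toll for travelling directly from $z$ to $z'$. Since $\wR+\wL\ge0$, a
detour never helps, and $T$ satisfies the triangle inequality. The
\defn{price} of a point $z$ is
\[ p(z)=\min\{T(z,s): s\text{ is free}\}. \]

\emph{The selection rule.} When $c_t$ arrives, $s_t$ is a free server that
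minimizes $T(c_t,s_t)$. Among the minimizers we take one nearest to $c_t$.

For the analysis, add one dummy server on each side of the instance, so far
away that neither is ever selected. The triangle inequality gives
$p(z)-p(z')\le T(z,z')$ for all $z$ and $z'$. As $p$ is continuous and
piecewise linear, this is equivalent to
\begin{equation}\label{eq:slope}
-p'\le\wR\quad\text{and}\quad p'\le\wL\qquad\text{almost everywhere.}
\end{equation}

\begin{lemma}\label{lem:price}
At all times, $p\ge0$ everywhere and $p=0$ at free servers. No base arc covers
a server that is free when the arc is created. If $c_t$ arrives at the location
of a free server, then $\lambda_t=0$.
\end{lemma}
\begin{proof}
A free server $s$ has $p(s)\le T(s,s)=0$, so for the first claim it suffices to
show that $p\ge0$. This holds initially, when all tolls are positive. Suppose
that it holds when $c$ arrives and selects $s$. By symmetry assume $c\le s$.
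For $z\in[c,s]$ we have
\[ p(c)\le T(c,z)+p(z)\le T(c,z)+T(z,s)=p(c), \]
so $p(z)=T(z,s)$. Hence $p'=-\wR$ on $(c,s)$.

The new arc raises the flow by $1$ on $(c,s)$ and changes nothing elsewhere. On
$(c,s)$ the rightward toll does not decrease, and the new leftward toll is
$\theta-1-\wR\ge p'$, where $\wR$ is the old toll. So the old price function
satisfies \eqref{eq:slope} for the new tolls. Consequently, the new toll from
any $z$ to any free server $s'$ is at least $p(z)-p(s')=p(z)\ge0$.

Finally, if a free server $s'$ lay in $[c,s)$, then
$T(c,s)=T(c,s')+T(s',s)\ge T(c,s')$, and $s'$ would be a nearer minimizer. A
free server at $c$ gives $p(c)=0$ and is itself a nearest minimizer.
\end{proof}

\begin{lemma}\label{lem:flow}
For every $t$, we have $\norm{f_t}\le\theta\cdot\OPT_t$.
\end{lemma}
\begin{proof}
Let $p$ be the price function after $t$ arrivals. By \eqref{eq:slope}, we have
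$p'\le-1$ where $f_t>0$, and $p'\ge1$ where $f_t<0$. Therefore
\[ \norm{f_t}\le-\int f_t\,p'=\sum_{i\le t}p(c_i)-\sum_{i\le t}p(s_i). \]
Let an optimal matching assign $c_i$ to $s_i^*$. Prices are nonnegative and
vanish at free servers, so $\sum_i p(s_i)\ge\sum_i p(s_i^*)$. Also
$|p'|\le\theta$ by \eqref{eq:slope}. Hence
$\norm{f_t}\le\sum_i\bigl(p(c_i)-p(s_i^*)\bigr)\le\theta\cdot\OPT_t$.
\end{proof}

\subsection*{Peak Flows Do Not Compound}

The flow at a point may rise and fall many times, and different points peak at
different times. The next lemma bounds all the peaks together in terms of the
current flow. Let $H_t(z)=\max_{0\le\tau\le t}|f_\tau(z)|$.

\begin{lemma}\label{lem:peak}
For every $t$,
\[ \int\max_{0\le\tau\le t}(f_\tau-f_t)\le(\theta+1)\norm{f_t^-}
\qquad\text{and}\qquad \norm{H_t}\le6\cdot\OPT_t. \]
\end{lemma}
\begin{proof}
Fix an integer $D\ge1$ and let $E_D=\{z:f_t(z)\le-D\}$. Suppose that
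$f_\tau(z)-f_t(z)\ge D$ for some $\tau\le t$. Let $a$ be the nearest server to
the left of $z$ that is free after $\tau$ arrivals. No server in $(a,z]$ is
selected after time $\tau$, so $f_t-f_\tau$ is a nondecreasing function on
$(a,z]$. It is therefore at most $-D$ throughout $(a,z)$.

At time $\tau$ we have $T(z,a)\ge p(z)\ge0$. By the definition of $\wL$, this
means that $f_\tau\le0$ on at least a $1/(\theta+1)$ fraction of $(a,z)$. All
such points belong to $E_D$. By Lemma~\ref{lem:sun}, the points $z$ with
$\max_\tau(f_\tau(z)-f_t(z))\ge D$ have total length at most
$(\theta+1)|E_D|$. Summing over $D$ proves the first inequality.

By symmetry, $\int\max_\tau(f_t-f_\tau)\le(\theta+1)\norm{f_t^+}$. Thus
$\norm{H_t}\le(\theta+2)\norm{f_t}$. The second inequality follows from
Lemma~\ref{lem:flow}, since $\theta(\theta+2)\le6$.
\end{proof}

\subsection*{Long Base Arcs Are Rare}

A base arc can be long for two reasons. Either no free server is close, or the
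client passes up a close server in order to cancel flow. We count the two cases
separately. Let $\rho_i$ be the distance from $c_i$ to the nearest server that
is free when $c_i$ arrives.

\begin{lemma}\label{lem:deep}
For every $x>0$, at most $8\norm{H_t}/x$ of the first $t$ arrivals have
$\rho_i\ge x$.
\end{lemma}
\begin{proof}
Cut the line into half-open cells of length $x/2$. Suppose that a cell $I$,
with neighbors $I^-$ and $I^+$, receives $N_I>0$ such arrivals. Let $\tau$ be
the time just before the first of them. From then on, the interior of
$I^-\cup I\cup I^+$ has no free server. So for $z\in I^-$ and $z'\in I^+$,
\[ N_I\le(f_t-f_\tau)(z')-(f_t-f_\tau)(z)\le2H_t(z)+2H_t(z'). \]
Averaging over $z$ and $z'$ gives $N_I\cdot x/2\le2\int_{I^-\cup I^+}H_t$. Now
sum over $I$.
\end{proof}

\begin{lemma}\label{lem:long}
For every $x>0$, the number of $i\le t$ with $\lambda_i\ge x$ is
$O(\OPT_t/(\eps^2x))$.
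\end{lemma}
\begin{proof}
Lemmas~\ref{lem:peak} and~\ref{lem:deep} handle the arrivals with
$\lambda_i=\rho_i$. Call an arrival \defn{far} if $\lambda_i>\rho_i$. A
\defn{gap} is a maximal open interval between the dummy servers that contains
no free server at some given time. Gaps only merge, so any two gaps, even from
different times, are nested or disjoint. By Lemma~\ref{lem:price}, a far client
arrives in a gap and selects a server at the farther end. Its arc covers at
least half of the gap.

Let $\eta=\eps/16$, fix $\Lambda>0$, and consider the class of all gaps, up to
time $t$, with length in $[\Lambda,(1+\eta)\Lambda)$. The minimal gaps of the
class are disjoint, and each gap of the class contains exactly one of them. Fix
a minimal gap $G$. Obtain its \defn{core} $J$ by removing length $\eta\Lambda$
from each end, so that $|J|\ge(1-2\eta)\Lambda$.

Consider the period from the formation of $G$ until the gap containing $G$
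leaves the class, or until time $t$. During this period, the flow on $J$
changes only through arrivals in that gap whose arcs meet $J$. Every far
arrival in that gap is one of these, because the parts of the gap on either
side of $J$ are shorter than $2\eta\Lambda$. Call an arrival whose arc meets
$J$ \defn{deep} if $\rho_i\ge\eta\Lambda$, and \defn{shallow} otherwise.

Let $q$ be the median of the current flow $f$ on $J$, that is, the least integer
such that $f\le q$ on at least half of $J$. A deep arrival changes $q$ by at
most $1$. We claim that a shallow arrival decreases $|q|$ by $1$.

A shallow client lies outside $J$, so its arc covers all of $J$. Say that the
arc is rightward. Let $P$ be the length of the part of the arc on which
$f\ge0$ before the arrival. The toll of the arc is $(\theta+1)P-\lambda_i$. By
the selection rule, this is at most $\theta\rho_i<\theta\eta\Lambda$. Since
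$\lambda_i<(1+\eta)\Lambda$,
\[ P<\Bigl(\frac1{2+\eps}+\eta\Bigr)\Lambda
\le\Bigl(\frac12-\eta\Bigr)\Lambda\le\frac{|J|}2 . \]
So $f<0$ on more than half of $J$, which means that $q\le-1$. The arc raises
$q$ by exactly $1$. Likewise, a leftward arc finds $f>0$ on more than half of
$J$, so $q\ge1$, and it lowers $q$ by exactly $1$. This proves the claim.

It follows that the number of shallow arrivals is at most the number of deep
arrivals plus the initial value of $|q|$. At least half of $J$ has $|f|\ge|q|$,
so that initial value is at most $2\int_JH_t/|J|\le4\int_JH_t/\Lambda$. Sum over
the minimal gaps, and count the deep arrivals by Lemma~\ref{lem:deep}. The
number of far arrivals in gaps of this class is at most
\[ \frac{4\norm{H_t}}{\Lambda}+2\cdot\frac{8\norm{H_t}}{\eta\Lambda}
=O\Bigl(\frac{\OPT_t}{\eps\Lambda}\Bigr). \]
An arc of length at least $x$ lies in a gap of length at least $x$. Summing
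over $\Lambda=x(1+\eta)^j$ for $j\ge0$ gives the lemma.
\end{proof}

\section{Reallocating Clients When the Scale Is Known}\label{sec:rematch}

The base arcs use a good set of servers, but they can be a poor matching,
because rightward and leftward arcs may overlap heavily. We now remove enough
of this overlap. We work with a \defn{window} of consecutive arrivals
$t_0+1,\dots,t$, and we match the clients of the window to the servers selected
for them. Throughout this section we are given a bound $N\ge t-t_0$ and a
threshold $\delta>0$.

\subsection*{Pecking-Order Rematching via Reservations}

Our matching has three kinds of arcs.
\begin{itemize}
\item Rightward arcs are the \defn{reservations}. They are never changed.
\item Leftward arcs of length less than $\delta$, and arcs of length zero, are
\defn{short}. They rank first in the pecking order and are never changed.
\item All other leftward arcs are \defn{long}. They may be displaced.
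\end{itemize}

A leftward base arc is simply added to the matching. A rightward base arc first
tries to reuse existing reservations. Wherever it meets a long arc, it cancels
that arc instead of adding rightward travel. It makes new reservations only on
the stretches that no long arc covers. Figure~\ref{fig:alg} gives the details.

\begin{figure}[t]
\centering
\fbox{\begin{minipage}{0.92\textwidth}
\textsc{Insert}$(c,s)$ \hfill (the next base arc of the window)
\begin{enumerate}
\item If $s\le c$, match $c$ to $s$ and stop.
\item Set $u\gets c$. A \emph{candidate} is a long arc $(u',v')$, with client
$u'$ and server $v'$, such that $u'>u$ and $v'<s$.
\item While there is a candidate:
  \begin{enumerate}
  \item choose the candidate $(u',v')$ that minimizes $\max\{u,v'\}$, breaking
  ties in favor of the largest $u'$;
  \item take the server $v'$ from $u'$, match $u$ to $v'$, and set $u\gets u'$.
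  \end{enumerate}
\item Match $u$ to $s$.
\end{enumerate}
\end{minipage}}
\caption{Rematching with reservations.}\label{fig:alg}
\end{figure}

Consider a call with $c<s$. Let $(u_1,v_1),\dots,(u_k,v_k)$ be the displaced
arcs in order, and put $u_0=c$. Then $u_0<u_1<\dots<u_k$. The call makes $k$
reassignments and creates the arcs $(u_{i-1},v_i)$ and $(u_k,s)$. We record
three properties.
\begin{enumerate}
\item[(P1)] An arc created during a call is not a candidate in that call, since
its client is not to the right of $u$.
\item[(P2)] If $(u_{i-1},v_i)$ is leftward, then it is a subinterval of the
displaced arc $(u_i,v_i)$.
\item[(P3)] Every $u_i$ satisfies $u_i\le s$. In particular, $(u_k,s)$ is not
leftward.
\end{enumerate}
To see (P3), note that by (P2) and induction, every leftward arc is a
subinterval of an earlier base arc. By Lemma~\ref{lem:price}, no earlier base
arc covers $s$. So $v_i<s$ implies $u_i\le s$.

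\subsection*{Cascades Are at Most Logarithmic}

Define $\psi(x)=1+\log_2(x/\delta)$ for $x\ge\delta$, and $\psi(x)=0$ for
$0\le x<\delta$. We first show that an arrival costs only the logarithm of the
length of its own base arc.

\begin{lemma}\label{lem:cascade}
Inserting the base arcs of the window causes at most
$N+2\sum_{t_0<i\le t}\psi(\lambda_i)$ reassignments.
\end{lemma}
\begin{proof}
Let $\Phi$ be the sum of $\psi(\text{length})$ over all leftward arcs. It is
initially zero and never negative. So it suffices to show that a call with a
base arc of length $\lambda$ makes at most $1+2\psi(\lambda)-2\Delta\Phi$
reassignments, where $\Delta\Phi$ is the change in $\Phi$. This is clear when no
arc is displaced, since then $\Delta\Phi\le\psi(\lambda)$.

Suppose that $k\ge1$ arcs are displaced. Let $a_i=u_i-v_i\ge\delta$ and
$z_i=\max\{u_{i-1},v_i\}$. Let $o_i=z_i-v_i$, which is the length of the new arc
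$(u_{i-1},v_i)$ if that arc is leftward, and zero otherwise. Put $o_{k+1}=0$.

For $i<k$, the arc $(u_{i+1},v_{i+1})$ was already a candidate in step $i$, by
(P1). It was not chosen even though $u_{i+1}>u_i$. Hence
$\max\{u_{i-1},v_{i+1}\}>z_i$, and so $v_{i+1}>z_i$. It follows that
$o_{i+1}\le u_i-z_i$, which also holds for $i=k$. Thus
\[ o_i+o_{i+1}\le a_i\quad(1\le i\le k),
\qquad\text{and}\qquad o_2\le u_1-z_1\le\lambda, \]
where the last step uses (P3).

The first inequality implies $\psi(o_i)+\psi(o_{i+1})\le2\psi(a_i)-1$. Indeed,
if both $o_i$ and $o_{i+1}$ are at least $\delta$, this follows from
$o_io_{i+1}\le a_i^2/4$. Otherwise the left side is at most $\psi(a_i)$, and
$\psi(a_i)\ge1$. Therefore
\[ 2\sum_{i=2}^k\psi(o_i)
=\psi(o_2)+\sum_{i=2}^k\bigl(\psi(o_i)+\psi(o_{i+1})\bigr)
\le\psi(\lambda)+2\sum_{i=2}^k\psi(a_i)-(k-1). \]
Together with $\psi(o_1)\le\psi(a_1)$, this gives
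$2\Delta\Phi\le\psi(\lambda)-(k-1)$, as required.
\end{proof}

\subsection*{Reservation Analysis}

We next show that keeping every reservation forever is affordable.

\begin{lemma}\label{lem:cost}
After arrival $t$, the matching of the window costs at most
\[ (2\theta+1)\norm{f_t}+\norm{f_{t_0}}+2N\delta. \]
\end{lemma}
\begin{proof}
Let $U_\tau(z)$, $V_\tau(z)$ and $S_\tau(z)$ count the rightward, leftward and
short arcs that cover $z$ after arrival $\tau$. The flow of the window is
$U_\tau-V_\tau=f_\tau-f_{t_0}$. Both $U_\tau$ and $S_\tau$ are nondecreasing in
$\tau$, and $\int S_t\le N\delta$.

Suppose that arrival $\tau$ increases $U(z)$. Then $u_{i-1}<z<v_i$ for some $i$,
or $u_k<z<s$. We claim that no long arc covered $z$ at the start of the call.
Such an arc would not have been displaced in an earlier step, since those arcs
lie to the left of $z$. So in the first case it would have been chosen in step
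$i$ in preference to $(u_i,v_i)$, and in the second case the loop would have
continued. By (P2), no long arc covers $z$ after the call either. Hence
\[ U_\tau(z)=f_\tau(z)-f_{t_0}(z)+S_\tau(z). \]
Apply this to the last increase of $U(z)$. If there is none, use $\tau=t_0$,
where both sides are zero. We obtain
\[ V_t=U_t-f_t+f_{t_0}\le\max_{t_0\le\tau\le t}(f_\tau-f_t)+S_t . \]
By Lemma~\ref{lem:peak}, $\int V_t\le(\theta+1)\norm{f_t^-}+N\delta$. The cost
of the matching is
\[ \int(U_t+V_t)=2\int V_t+\int f_t-\int f_{t_0}
\le(2\theta+1)\norm{f_t^-}+\norm{f_t^+}+\norm{f_{t_0}}+2N\delta.\qedhere \]
\end{proof}

\subsection*{Putting the Bounds Together}

\begin{lemma}\label{lem:window}
Suppose that $t-t_0\le N$ and $\OPT_t\le W$, where $W>0$, and set
$\delta=\eps^2W/N$. Then the matching of the window costs at most
\[ (3+6\eps)\OPT_t+\theta\cdot\OPT_{t_0}+2\eps^2W, \]
and building it takes $O(N\log(1/\eps))$ reassignments in total.
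\end{lemma}
\begin{proof}
The cost bound follows from Lemmas~\ref{lem:flow} and~\ref{lem:cost}, since
$\theta(2\theta+1)\le3+6\eps$.

For the reassignments, observe that
$\psi(x)\le1+|\{j\ge0:x\ge2^j\delta\}|$. By Lemma~\ref{lem:long}, the number of
base arcs in the window with length at least $2^j\delta$ is
$O(W/(\eps^22^j\delta))=O(N/(\eps^42^j))$. It is also at most $N$. Summing the
smaller of these bounds over $j$ gives $\sum_i\psi(\lambda_i)=O(N\log(1/\eps))$.
Now apply Lemma~\ref{lem:cascade}.
\end{proof}

\section{Reallocating Clients When the Scale Is Unknown}\label{sec:unknown}

It remains to supply $W$ and $N$ online. We cannot rebuild the whole matching
whenever the optimum grows, since it may grow at every arrival. Instead we
retire old clients, whose total cost has become negligible.

As long as $\OPT_t=0$, Lemma~\ref{lem:flow} shows that every base arc has length
zero, and we keep these arcs forever. For each integer $j$ let $W_j=\eps^{-j}$,
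and let \defn{phase $j$} consist of the arrivals $t$ with
$\eps W_j<\OPT_t\le W_j$. Each phase is a set of consecutive arrivals, possibly
empty, and the algorithm can compute the phase of each arrival.

\begin{proof}[Proof of Theorem~\ref{thm:line}]
Servers are selected as in Section~\ref{sec:servers}. During phase $j$ the
algorithm outputs the union of the following matchings.
\begin{itemize}
\item Each phase $i\le j-2$ is \defn{retired}. Its clients are matched to its
selected servers in sorted order.
\item The arrivals so far in phases $j-1$ and $j$ form the window. It is matched
as in Lemma~\ref{lem:window}, with $W=W_j$ and with $N$ the least power of two
that is at least the size of the window. Whenever $j$ or $N$ changes, we
recompute this matching by inserting the base arcs of the window from scratch,
and we output only the result.
\end{itemize}

Consider the cost at a time $t$ in phase $j$. The flow of a retired phase $i$ is
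the difference of two base flows, each of norm at most $\theta W_i$. So the
retired phases cost at most
\[ \sum_{i\le j-2}2\theta W_i\le6\eps^2W_j\le6\eps\cdot\OPT_t. \]
The window starts after a time $t_0$ with
$\OPT_{t_0}\le\eps^2W_j\le\eps\cdot\OPT_t$. By Lemma~\ref{lem:window}, it costs
at most $(3+6\eps+\theta\eps+2\eps)\OPT_t$. The total is at most
$(3+16\eps)\OPT_t$.

Now consider the reassignments caused by the first $t$ arrivals. Each client is
retired once. For a nonempty phase $j$, let $k_j$ be the largest size that the
window reaches in that phase. Each arrival belongs to the windows of at most two
phases, so $\sum_jk_j\le2t$. The values of $N$ used in phase $j$ sum to less than
$4k_j$. For each such value, switching to the recomputed matching reassigns at
most $N$ clients of the window. The subsequent insertions reassign
$O(N\log(1/\eps))$, by Lemma~\ref{lem:window}. The total is therefore
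$O(t\log(1/\eps))$. Running the algorithm with $\eps/16$ in place of $\eps$
completes the proof.
\end{proof}

\section{What Happens Off the Line?}\label{sec:lower}

On the line, a reservation can be made before it is needed because there are
only two directions to prepare for. In this section, the demand keeps turning in
new directions. Under the $\ell_\infty$ norm, an arc can carry flow in all
coordinates at once for the cost of carrying it in one. The optimum exploits
this by tilting its old arcs. An algorithm with little recourse must leave its
old arcs alone, and so it pays again and again.

Fix positive integers $C$ and $R$, and suppose that some algorithm is
$C$-competitive with amortized recourse $R$. Let $B=36C^2$ and $L_i=8^i$. The
dimension $h$ will be chosen later.

\subsection*{The Shifted Box}

The metric is $\ell_\infty$ on $\mathbb Z^h$. There is one server at each point of
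the box
\[ X=\prod_{j=1}^h\{0,\dots,L_j-1\}, \]
and we let $N=|X|$. Choose $\sigma\in\{-1,1\}^h$ uniformly at random. The clients
are the points of $X+\sigma$, so the optimum never exceeds $N$. For
$0\le i\le h$, let
\[ Y_i=\prod_{j\le i}\bigl(\{0,\dots,L_j-1\}+\sigma_j\bigr)\times
\prod_{j>i}\{1,\dots,L_j-2\}. \]
Then $Y_0\subseteq Y_1\subseteq\dots\subseteq Y_h=X+\sigma$. \defn{Stage} $0$
presents $Y_0$, and stage $i\ge1$ presents $Y_i\setminus Y_{i-1}$, each in
lexicographic order.

Let $M_i$ be the algorithm's matching at the end of stage $i$. It is independent
of $\sigma_{i+1},\dots,\sigma_h$. Let $\mu_i$ be the expected number of
reassignments in stage $i$, and write $|e|$ for the length of an arc $e$.
Expectations are over both $\sigma$ and the algorithm's coins. Our assumption
gives
\begin{equation}\label{eq:assume}
\E\sum_{e\in M_i}|e|\le CN\quad\text{for all }i,
\qquad\text{and}\qquad\sum_i\mu_i\le RN.
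\end{equation}

The first lemma says that any $B$ consecutive stages force new arcs of large
total length. This remains true when the lengths are capped, so it takes many
reassignments to get rid of these arcs.

\begin{lemma}\label{lem:new}
If $a\ge0$ and $a+B\le i\le h$, then
\[ \E\sum_{e\in M_i\setminus M_a}\min\{|e|,L_{a+B}\}\ge N/2. \]
\end{lemma}
\begin{proof}
Fix $b$ with $1\le b\le i$. Any client $y$ and server $x$ satisfy
$|y_b-x_b|\le L_b$. The number of clients yet to arrive after stage $i$ is at
most $N\sum_{j>i}2/L_j\le2N/(7L_i)$. Extend $M_i$ arbitrarily to a perfect
matching between $X+\sigma$ and $X$. Over any such matching, the quantities
$\sigma_b(y_b-x_b)$ sum to exactly $N$. The added arcs contribute at most
$2N/7$, so
\begin{equation}\label{eq:carry}
\sum_{(y,x)\in M_i}\sigma_b(y_b-x_b)\ge 2N/3.
\end{equation}

For an arc $e=(y,x)$, define
\[ \phi(e)=\frac1B\sum_{b=a+1}^{a+B}\sigma_b(y_b-x_b). \]
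Then $|\phi(e)|\le\min\{|e|,L_{a+B}\}$, and $\sum_{e\in M_i}\phi(e)\ge2N/3$ by
\eqref{eq:carry}. The signs in $\phi$ are independent of $M_a$. Conditioned on
$M_a$, each $e\in M_a$ therefore has $\E\,\phi(e)^2\le|e|^2/B$, and hence
$\E|\phi(e)|\le|e|/(6C)$. By \eqref{eq:assume},
$\E\sum_{e\in M_a}|\phi(e)|\le N/6$. The arcs of $M_i\setminus M_a$ must supply the
remaining $N/2$.
\end{proof}

\subsection*{Quiet Periods}

Since the total recourse is limited, a long run of stages contains a period with
very few reassignments. We need such periods nested inside one another. Define
\[ F_0(a)=a,\qquad F_{r+1}(a)=F_r^{(q(a))}(a+B),\qquad
\text{where }q(a)=6R\cdot L_{a+B}. \]
Note that $F_r(a)\ge a$.

\begin{lemma}\label{lem:quiet}
If $F_r(a)\le h$, then there are stages $a=a_0<a_1<\dots<a_r\le F_r(a)$ such
that, for $1\le j\le r$,
\[ a_j\ge a_{j-1}+B\qquad\text{and}\qquad
\sum_{a_j<i\le a_r}\mu_i\le\frac{N}{6L_{a_{j-1}+B}}. \]
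\end{lemma}
\begin{proof}
We use induction on $r$. The case $r=0$ is trivial. For $r+1$, let $b_0=a+B$ and
$b_{k+1}=F_r(b_k)$, so that $b_{q(a)}=F_{r+1}(a)$. The $q(a)$ periods
$(b_k,b_{k+1}]$ are disjoint. By \eqref{eq:assume}, in one of them the $\mu_i$ sum
to at most $RN/q(a)=N/(6L_{a+B})$. Take $a_1=b_k$ for this period. The induction
hypothesis, started at $b_k$, gives the stages $a_1<\dots<a_{r+1}\le b_{k+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $r=3C+1$ and $h=F_r(0)$, and take $a_0,\dots,a_r$ from
Lemma~\ref{lem:quiet}. These stages depend only on the numbers $\mu_i$, so they
are not random. Let $Z_j$ be the set of arcs of $M_{a_j}\setminus M_{a_{j-1}}$
that stay in the matching from the end of stage $a_j$ through the end of stage
$a_r$.

Cap the lengths of the arcs of $M_{a_j}\setminus M_{a_{j-1}}$ at $L_{a_{j-1}+B}$.
By Lemma~\ref{lem:new}, their expected capped length totals at least $N/2$. Each
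later reassignment destroys at most one of them. By Lemma~\ref{lem:quiet}, the
expected capped length destroyed is at most $N/6$. Hence
$\E\sum_{e\in Z_j}|e|\ge N/3$.

If $j<j'$, then every arc of $Z_j$ belongs to $M_{a_{j'-1}}$, and so it does not
belong to $Z_{j'}$. Thus $Z_1,\dots,Z_r$ are disjoint subsets of $M_{a_r}$. The
expected cost of $M_{a_r}$ is at least $rN/3>CN$, contradicting
\eqref{eq:assume}.

It remains to bound the size of the instance. We claim that
$F_k(a)\le A_{2k}(x)$ whenever $x\ge B+R$ and $a\le x$. This is clear for $k=0$.
For the inductive step let $x'=A_{2k+1}(x)$. Since $x\ge37$, we have
$x'\ge2^{2^x}\ge2^{9x}\ge\max\{q(a),a+B\}$. Therefore
\[ F_{k+1}(a)\le A_{2k}^{(x')}(x')=A_{2k+1}\bigl(A_{2k+1}(x)\bigr)
\le A_{2k+2}(x). \]
Thus $h\le A_{2r}(B+R)$. As $h\ge36$,
\[ N\le8^{h^2}\le2^{2^h}\le A_{2r}^{(3)}(B+R)\le A_{2r+1}(B+R)
=A_{6C+3}(36C^2+R). \]
Finally, for $k=\max\{C,R\}$ we have $36C^2+R\le A_{6k+3}(6k+4)$, so this bound
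is at most $A_{6k+4}(6k+4)$. An algorithm with these parameters for $n$ servers
can therefore exist only if $\alpha(n)\le6k+4$.
\end{proof}

\section{Conclusions and Open Questions}

Constant slack buys constant recourse on the line, and it does not in general
metrics. Several questions remain.

Our upper bound is amortized, and a single arrival may displace many arcs. Can
the same ratio, or any constant ratio, be achieved on the line with constant
recourse for every arrival?

The factor $3$ comes from keeping every reservation forever. Is it necessary for
constant recourse, or is a ratio of $1+\eps$ possible?

The lower bound uses an unbounded number of dimensions, and the upper bound uses
the fact that every gap has only two ends. What happens in between, in trees or
in the plane?

Finally, Theorem~\ref{thm:lower} rules out constant bounds but grows extremely
slowly. Is there an algorithm for general metrics whose ratio and recourse are
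both bounded by a function of $\alpha(n)$?

\begin{thebibliography}{99}

\bibitem{BBGN} N.~Bansal, N.~Buchbinder, A.~Gupta, and J.~Naor.
A randomized $O(\log^2k)$-competitive algorithm for metric bipartite matching.
\emph{Algorithmica}, 2014.

\bibitem{BFFFG} M.~A. Bender, M.~Farach-Colton, S.~P. Fekete, J.~T. Fineman, and
S.~Gilbert. Reallocation problems in scheduling. In \emph{SPAA}, 2013.
arXiv:1305.6555.

\bibitem{BHR} A.~Bernstein, J.~Holm, and E.~Rotenberg.
Online bipartite matching with amortized $O(\log^2n)$ replacements.
\emph{Journal of the ACM}, 2019.

\bibitem{BFT} S.~Bhore, A.~Filtser, and C.~D. T\'oth.
Online duet between metric embeddings and minimum-weight perfect matchings.
In \emph{SODA}, 2024.

\bibitem{FS} M.~L. Fredman and M.~E. Saks.
The cell probe complexity of dynamic data structures. In \emph{STOC}, 1989.

\bibitem{GGK} A.~Gu, A.~Gupta, and A.~Kumar.
The power of deferral: Maintaining a constant-competitive Steiner tree online.
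In \emph{STOC}, 2013.

\bibitem{GKS} V.~Gupta, R.~Krishnaswamy, and S.~Sandeep.
Permutation strikes back: The power of recourse in online metric matching.
In \emph{APPROX}, 2020.

\bibitem{KP} B.~Kalyanasundaram and K.~Pruhs.
Online weighted matching. \emph{Journal of Algorithms}, 1993.

\bibitem{KMV} S.~Khuller, S.~G. Mitchell, and V.~V. Vazirani.
On-line algorithms for weighted bipartite matching and stable marriages.
\emph{Theoretical Computer Science}, 1994.

\bibitem{MSV} J.~Matuschke, U.~Schmidt-Kraepelin, and J.~Verschae.
Maintaining perfect matchings at low cost. In \emph{ICALP}, 2019.

\bibitem{MN} N.~Megow and L.~N\"olke.
Online minimum cost matching with recourse on the line. In \emph{APPROX}, 2020.

\bibitem{PS} E.~Peserico and M.~Scquizzato.
Matching on the line admits no $o(\sqrt{\log n})$-competitive algorithm.
In \emph{ICALP}, 2021.

\bibitem{R16} S.~Raghvendra.
A robust and optimal online algorithm for minimum metric bipartite matching.
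In \emph{APPROX}, 2016.

\bibitem{R18} S.~Raghvendra.
Optimal analysis of an online algorithm for the bipartite matching problem on a
line. In \emph{SoCG}, 2018.

\bibitem{Riesz} F.~Riesz.
Sur un th\'eor\`eme de maximum de MM.~Hardy et Littlewood.
\emph{Journal of the London Mathematical Society}, 1932.

\end{thebibliography}

\end{document}
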